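\documentclass{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\title{Groups with Finitely Many Cone Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We prove that a group whose geodesic words form a regular language, for some
finite generating set, is virtually abelian or contains a free subsemigroup
of rank two. In particular, every Cayley graph of a group of intermediate
growth has infinitely many cone types.
\end{abstract}

\section{Introduction}
Cone types were introduced by Cannon \cite{cannon}. A Cayley graph has finitely
many of them exactly when its geodesic words form a regular language.
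Neumann and Shapiro \cite{ns} showed that the falsification by fellow traveller
property implies both this finiteness and the rationality of the growth series,
so that property excludes intermediate growth. It is strictly stronger than
finiteness of cone types \cite{elder}, and the automaton of cone types counts
geodesic words rather than group elements. As far as we know, it has remained
open whether a group of intermediate growth can have finitely many cone types.
The pumping lemma rules out infinite periodic groups, but there are torsion-free
groups of intermediate growth \cite{grigorchuk}. Infinitude of cone types has
been proved for various particular groups and generating sets, see
\cite{shapiro,groves,cet}.

We show that the answer is negative. Our main result, Theorem \ref{main},
says that a finitely generated group without free subsemigroups has finitely many
cone types for some generating set if and only if it is virtually abelian.
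It does not decide the case of amenable groups which contain free subsemigroups.

The proof goes as follows. Words act on the cone types by partial maps, and
every geodesic splits into boundedly many letters and words which act as
idempotents. The elements fixing a given set of $r$ cone types form a monoid on
which the word length is additive. In the absence of free subsemigroups this
monoid has a group of fractions, and the length extends to a homomorphism from
that group to $\mathbb{Z}$. The main observation, Lemma \ref{boundary}, is that
a geodesic ending on the boundary of the set where the length and the
homomorphism agree keeps $r+1$ cone types apart, except at boundedly many letters.
An isoperimetric inequality bounds the set in terms of its boundary, so a
descending induction on $r$ gives polynomial growth, see Theorem \ref{poly}.
Gromov's theorem then leaves the virtually nilpotent groups. For these we apply
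the same splitting to the geodesic of an extremal central element, and find that
its idempotent factors generate a subgroup of too small a class to reach it.

\section{The rank of a geodesic}
Throughout, $G$ is a group with a finite generating set $S=S^{-1}$, $1\notin S$.
The value in $G$ of a word $w\in S^*$ is $\bar w$. We write $|g|$ for the word
length and $B_n$ for the ball of radius $n$. A word is geodesic if it has
$|\bar w|$ letters. A free subsemigroup always means one of rank two.

We say that $A\subset G$ has polynomial growth if $\#(A\cap B_n)$ is bounded by a
polynomial in $n$. In that case, for fixed $k$, the elements having a geodesic
word which is a concatenation of at most $k$ words with values in $A$ also form a
set of polynomial growth. Indeed there are at most $(1+\#(A\cap B_n))^k$ of them
in $B_n$.

The cone type of $x\in G$ is
\[C(x)=\{g\in G\mid |xg|=|x|+|g|\}.\]
Let $\mathcal{T}$ be the set of cone types. By the Myhill--Nerode theorem,
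$\mathcal{T}$ is finite if and only if the geodesic words form a regular language.
From here until Theorem \ref{main} we assume that $\mathcal{T}$ is finite.

\begin{lem}\label{action}
Let $C=C(x)$ and $g,h\in G$. The following are equivalent:
\begin{enumerate}
\item $g\in C$ and $h\in C(xg)$.
\item $gh\in C$ and $|gh|=|g|+|h|$.
\end{enumerate}
In particular, for $g\in C$ the type $C\cdot g=C(xg)$ depends only on $C$ and $g$,
and under these conditions $(C\cdot g)\cdot h=C\cdot gh$.
\end{lem}
\begin{proof}
By the triangle inequality each condition is equivalent to
$|xgh|=|x|+|g|+|h|$.
\end{proof}

For $s\in S$ let $\tau(s)$ be the partial map $C\mapsto C\cdot s$ of
$\mathcal{T}$, defined when $s\in C$. Composing from left to right, we obtain a
morphism $\tau$ from $S^*$ to the finite monoid of partial maps of $\mathcal{T}$.
By Lemma \ref{action} and induction, $\tau(w)$ is defined at $C$ if and only if
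$w$ is geodesic and $\bar w\in C$, and its value is then $C\cdot\bar w$.

\begin{defi}
The rank of $g\in G$ is the cardinality of the image of $\tau(w)$, where $w$ is
any geodesic word for $g$. The set of elements of rank at least $r$ is denoted
$W_r$. For a nonempty $\Sigma\subset\mathcal{T}$ we put
\[M_\Sigma=\{g\in G\mid g\in C\text{ and }C\cdot g=C\text{ for all }C\in\Sigma\},\]
and we write $M_C$ for $M_{\{C\}}$.
\end{defi}

Since $C(1)=G$, we have $W_1=G$. Also $W_r$ is empty for $r>\#\mathcal{T}$.
If a geodesic word has its value in $W_r$, then so does each of its subwords.
By Lemma \ref{action}, $M_\Sigma$ is a monoid and
\begin{equation}\label{additive}
|gh|=|g|+|h|\quad\text{for all }g,h\in M_\Sigma.
\end{equation}

The next lemma is a well known weak form of Simon's factorization theorem
\cite{simon}.

\begin{lem}\label{split}
Let $\mu$ be a morphism from $S^*$ to a finite monoid. There is $N$ such that
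every word is a concatenation of at most $N$ words, each of which is a letter or
has an idempotent image under $\mu$.
\end{lem}
\begin{proof}
Take such a decomposition $w_1\cdots w_k$ of a given word with $k$ minimal.
Colour each pair $0\leq i<j\leq k$ by $\mu(w_{i+1}\cdots w_j)$. If $k$ exceeds a
bound depending only on the monoid, Ramsey's theorem gives $i<j<l$ whose three
pairs have the same colour $e$. Then $e^2=e$, and merging $w_{i+1},\dots,w_l$ into
one word contradicts minimality.
\end{proof}

\begin{lem}\label{reduction}
If $M_\Sigma$ has polynomial growth whenever $\#\Sigma=r$, then $W_r$ has
polynomial growth.
\end{lem}
\begin{proof}
Apply Lemma \ref{split}, with $\mu=\tau$, to a geodesic word for an element of
$W_r$. Each factor $b$ has its value in $W_r$. If $\tau(b)$ is idempotent, then it
fixes its image pointwise, so $\bar b\in M_\Sigma$ for some $\Sigma$ of size $r$.
Thus the word is a concatenation of at most $N$ words with values in
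$S\cup\bigcup_{\#\Sigma=r}M_\Sigma$.
\end{proof}

\begin{lem}\label{generation}
Let $\Gamma$ be a normal subgroup of finite index in $G$, and let $H$ be the group
generated by $M=M_\Sigma\cap\Gamma$. Then $H$ has a finite generating set with
respect to which every $g\in M$ has length at most $|g|$.
\end{lem}
\begin{proof}
The letters act by partial maps on the finite set
$\mathcal{T}^\Sigma\times G/\Gamma$, which makes it a labelled directed graph.
Let $o$ be the vertex $((C)_{C\in\Sigma},\Gamma)$. The closed paths at $o$ are
labelled exactly by the geodesic words for elements of $M$.

For each vertex $x$ in the strongly connected component of $o$, choose words
$p_x$ and $q_x$ labelling paths from $o$ to $x$ and from $x$ to $o$, with $p_o$
empty. To an edge from $x$ to $y$ in this component, with label $s$, assign
\[\bar p_x\,s\,\bar p_y^{-1}=(\bar p_x s\bar q_y)(\bar p_y\bar q_y)^{-1}\in H.\]
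The value of a closed path at $o$ is the product of the elements assigned to its
edges.
\end{proof}

\section{Monoids without free subsemigroups}
In this section $G$ has no free subsemigroup. We fix a set $\Sigma$ of $r\geq1$
cone types, put $M=M_\Sigma$, and let $H$ be the group generated by $M$.

We begin with Ore's construction of a group of fractions.

\begin{lem}\label{fractions}\strut
\begin{enumerate}
\item Given $h_1,\dots,h_k\in H$, there is $m\in M$ with $h_im\in M$ for all $i$.
\item There is a homomorphism $\varphi:H\to\mathbb{Z}$ such that $\varphi(m)=|m|$
for $m\in M$. It satisfies $\varphi(h)\leq|h|$ for all $h\in H$.
\end{enumerate}
\end{lem}
\begin{proof}
1) We first see that $aM\cap bM\neq\emptyset$ for all $a,b\in M$. We may assume
that $a,b,1$ are distinct. Two different positive words in $a,b$ have the same
value. Cancel their longest common prefix. By \eqref{additive} neither of the
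remaining words is empty, so one starts with $a$ and the other with $b$.

It follows that $M^{-1}M\subset MM^{-1}$, so $MM^{-1}$ is a group and equals $H$.
This is the case $k=1$. If $m$ works for $h_1,\dots,h_{k-1}$, choose $m'\in M$ with
$h_kmm'\in M$. Then $mm'$ works for $h_1,\dots,h_k$.

\medskip

2) Put $\varphi(h)=|hm|-|m|$, for any $m\in M$ with $hm\in M$. By
\eqref{additive} this number is unchanged when $m$ is multiplied on the right by
an element of $M$. Any two choices of $m$ have a common right multiple, so
$\varphi$ is well defined. Given $h,h'\in H$, choose $m\in M$ with $h'm\in M$ and
$hh'm\in M$. Then
\[\varphi(hh')=(|hh'm|-|h'm|)+(|h'm|-|m|)=\varphi(h)+\varphi(h').\]
The other assertions follow from the definition and the triangle inequality.
\end{proof}

Let $K$ be the kernel of $\varphi$. The following argument goes back to Milnor
\cite{milnor}, see also \cite{lmr}.

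\begin{lem}\label{kernel}
The group $K$ is finitely generated.
\end{lem}
\begin{proof}
If $M$ is trivial there is nothing to prove. Otherwise take $t\in H$ such that
$\varphi(t)$ generates the infinite cyclic group $\varphi(H)$. By Lemma
\ref{generation}, $H$ is finitely generated, so $K$ is generated by the conjugates
of finitely many elements under the powers of $t$. It is enough to show that, for
$k\in K\setminus\{1\}$, the elements $k_i=t^ikt^{-i}$ generate a finitely
generated group.

Two different positive words in $t$ and $kt$ have the same value. Applying
$\varphi$, we see that they have the same length. After cancelling, we may assume
that they differ in their first letters and in their last letters. If their length
is now $n$, then
\[k_0^{\epsilon_0}\cdots k_{n-1}^{\epsilon_{n-1}}
=k_0^{\delta_0}\cdots k_{n-1}^{\delta_{n-1}},\]
with exponents in $\{0,1\}$, $\epsilon_0\neq\delta_0$ and
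$\epsilon_{n-1}\neq\delta_{n-1}$. Hence $k_0\in\langle k_1,\dots,k_{n-1}\rangle$
and $k_{n-1}\in\langle k_0,\dots,k_{n-2}\rangle$. Conjugating these relations by
powers of $t$ shows that every $k_i$ lies in $\langle k_0,\dots,k_{n-1}\rangle$.
\end{proof}

Fix a finite symmetric generating set $F$ of $K$. For a finite set $A\subset H$
put
\[\partial A=\{h\in A\mid kh\notin A\text{ for some }k\in F\}.\]
We recall from \cite{wvdd} that in a finitely generated group which is not
virtually cyclic, the sphere of radius $R$ has more than $R$ elements for every
$R$. So the ball of radius $R$ has at least $R^2/2$ elements. The next lemma is
the resulting case of the inequality of Coulhon and Saloff-Coste \cite{csc}.

\begin{lem}\label{isoperimetry}
If $K$ is not virtually cyclic, then $\#A\leq36(\#\partial A)^2$ for every finite
$A\subset H$.
\end{lem}
\begin{proof}
Assume $A$ is nonempty and put $R=\lceil2\sqrt{\#A}\rceil\leq3\sqrt{\#A}$.
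The ball $D$ of radius $R$ in $(K,F)$ has at least $2\#A$ elements. So for each
$h\in A$, at least half of the $k\in D$ satisfy $kh\notin A$. Therefore, for some
$k\in D$, at least half of the $h\in A$ satisfy $kh\notin A$.

Write $k=f_l\cdots f_1$ with $f_i\in F$ and $l\leq R$. If $h\in A$ and
$kh\notin A$, then $f_j\cdots f_1h\in\partial A$ for some $0\leq j<l$. So there are
at most $R\,\#\partial A$ such $h$. We obtain
$\#A/2\leq3\sqrt{\#A}\,\#\partial A$.
\end{proof}

We shall apply this to the finite sets
\[P_n=\{h\in H\mid |h|=\varphi(h)=n\}.\]
Note that $P_n$ contains all the elements of $M$ of length $n$.

\begin{lem}\label{boundary}
Let $\kappa=\max_{k\in F}|k|$. Every geodesic word for an element of
$\partial P_n$ is a concatenation of at most $2\kappa$ words with values in
$W_{r+1}\cup S$.
\end{lem}
\begin{proof}
Let $h\in P_n$ and $k\in F$ be such that $kh\notin P_n$. As $\varphi(kh)=n$, Lemma
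\ref{fractions} gives
\begin{equation}\label{outside}
|kh|>n.
\end{equation}
Let $s_1\cdots s_n$ be a geodesic word for $h$, and put $h_j=s_1\cdots s_j\in G$.
By Lemma \ref{fractions} there is $m\in M$ with $hm\in M$ and $khm\in M$.
Computing lengths in $M$ by means of $\varphi$, we find
\begin{equation}\label{both}
|hm|=|khm|=n+|m|.
\end{equation}
So if $u$ is a geodesic word for $m$, then $s_1\cdots s_nu$ is a geodesic word for
an element of $M$, and $\tau(s_1\cdots s_nu)$ fixes $\Sigma$ pointwise. It follows
that for every $j$ the set
\[\Sigma_j=\{C\cdot h_j\mid C\in\Sigma\}\]
is defined and has $r$ elements, and that $\tau(s_{j+1}\cdots s_nu)$ is defined on
it.

\begin{claim}\label{newtype}
For every $0\leq j\leq n$ we have $C(kh_j)\notin\Sigma_j$.
\end{claim}
\begin{proof}
Otherwise $\tau(s_{j+1}\cdots s_nu)$ is defined at $C(kh_j)$, which means that
\[|khm|=|kh_j|+(n-j)+|m|.\]
By \eqref{both} we get $|kh_j|=j$. Then $|kh|\leq|kh_j|+(n-j)=n$, contrary to
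\eqref{outside}.
\end{proof}

Call a position $1\leq j\leq n$ bad if $|kh_j|\neq|kh_{j-1}|+1$. The integers
$j-|kh_j|$ are nondecreasing in $j$, and they increase strictly at each bad
position. They start at $-|k|$, and by \eqref{outside} they end below $0$. So there
are fewer than $|k|$ bad positions.

Suppose that none of the positions $i+1,\dots,j$ is bad. Then
$\tau(s_{i+1}\cdots s_j)$ sends $C(kh_i)$ to $C(kh_j)$, and it sends $\Sigma_i$ onto
$\Sigma_j$. By Claim \ref{newtype} its image has at least $r+1$ elements. Cutting
$s_1\cdots s_n$ on both sides of each bad position gives the required
decomposition.
\end{proof}

\begin{prop}\label{step}
If $W_{r+1}$ has polynomial growth, then so does $M$.
\end{prop}
\begin{proof}
We may assume that $M$ is nontrivial, so that $H/K\cong\mathbb{Z}$.

Suppose first that $K$ is virtually cyclic. It has a characteristic subgroup $K_0$
of finite index which is trivial or infinite cyclic. If $\varphi(t)\neq0$, then
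$t^2$ centralizes $K_0$, and $\langle K_0,t^2\rangle$ is an abelian subgroup of
finite index in $H$. So $H$ has polynomial growth in its own word metric, and we
conclude by Lemma \ref{generation} with $\Gamma=G$.

Otherwise, Lemma \ref{boundary} bounds $\#\partial P_n$ by a polynomial in $n$.
Lemma \ref{isoperimetry} then bounds $\#P_n$ by a polynomial in $n$, and
$M\subset\bigcup_nP_n$.
\end{proof}

\section{Groups with finitely many cone types}
\begin{thm}\label{poly}
If $(G,S)$ has finitely many cone types and $G$ has no free subsemigroup, then $G$
has polynomial growth.
\end{thm}
\begin{proof}
The set $W_r$ is empty for $r>\#\mathcal{T}$. By Proposition \ref{step} and Lemma
\ref{reduction}, polynomial growth passes from $W_{r+1}$ to $W_r$ for every
$r\geq1$. So it holds for $W_1=G$.
\end{proof}

We turn to nilpotent groups. The lower central series of $\Lambda$ is denoted
$\gamma_i(\Lambda)$, and $[g,y]=g^{-1}y^{-1}gy$. We need two standard facts on
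distortion, see \cite{osin}. Let $\Lambda$ be finitely generated and nilpotent of
class at most $c$. Its subgroups are finitely generated, and:
\begin{enumerate}
\item[(D1)] An element of a fixed subgroup $\Lambda'$ which has length $n$ in
$\Lambda$ has length $O(n^c)$ in $\Lambda'$.
\item[(D2)] An element of length $n$ in $\gamma_c(\Lambda)$ has length
$O(n^{1/c})$ in $\Lambda$.
\end{enumerate}
Also, for $c\geq2$ the commutator map
$\Lambda\times\gamma_{c-1}(\Lambda)\to\gamma_c(\Lambda)$ is a homomorphism in each
variable.

The next lemma corrects a central error by conjugating a long segment, a device
used in sub-Riemannian geometry in \cite{hld}.

\begin{lem}\label{central}
Let $\Gamma\leq G$ be nilpotent of class $c\geq2$. Let $z\in\gamma_c(\Gamma)$,
$y\in\gamma_{c-1}(\Gamma)$ and $g\in M_{C(z)}\cap\Gamma$. Then for every
$j\in\mathbb{Z}$,
\[|z[g,y]^j|\geq|z|-2|y|.\]
\end{lem}
\begin{proof}
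Put $v=[g,y]$ and $n=|j|$. As $v$ is central in $\Gamma$, we have
$y^{-1}g^ny=g^nv^n$ and $yg^ny^{-1}=g^nv^{-n}$. In either case of the sign of $j$,
this gives $|g^nv^{-j}|\leq n|g|+2|y|$. Since $g^n\in M_{C(z)}$,
\[|z|+n|g|=|zg^n|=|zv^j\cdot g^nv^{-j}|\leq|zv^j|+n|g|+2|y|.\qedhere\]
\end{proof}

\begin{prop}\label{nilpotent}
If $(G,S)$ has finitely many cone types and $G$ is virtually nilpotent, then $G$ is
virtually abelian.
\end{prop}
\begin{proof}
Suppose not. Let $\Gamma$ be a torsion-free nilpotent normal subgroup of finite
index. Its class $c$ is at least $2$. The group $Z=\gamma_c(\Gamma)$ is free abelian
and nontrivial, and $G$ acts on it by conjugation through the finite group
$G/\Gamma$. We view $Z$ as a lattice in $Z\otimes\mathbb{R}$, and fix a $G$-invariant
inner product on this space, with norm $\|\cdot\|$.

For $z\in Z$ let $L(z)$ be the least length of a conjugate of $z$ in $G$. Every
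conjugate is obtained using one of finitely many coset representatives. So there is
a constant $a_0$ with $|z|-a_0\leq L(z)\leq|z|$. For integers $R$ define
\[\rho(R)=\min\{\|z\|\mid z\in Z,\ L(z)\geq R\}.\]
The restriction of $|\cdot|$ to $\Gamma$ is comparable to a word length of $\Gamma$.
So by (D1) and (D2), $|z|$ is comparable to $\|z\|^{1/c}$, and $\rho(R)$ is
comparable to $R^c$ for large $R$.

Fix a finite generating set $Y$ of $\gamma_{c-1}(\Gamma)$ and put
$a=a_0+2\max_{y\in Y}|y|$. The function $\rho$ is nondecreasing and polynomially
bounded, so there is a sequence of values $R\to\infty$ along which
\begin{equation}\label{ratio}
\rho(R-a)/\rho(R)\to1.
\end{equation}
For each $R$ in this sequence choose $z=z_R\in Z$ with $L(z)\geq R$ and
$\|z\|=\rho(R)$. Replacing $z$ by a conjugate, we may assume $|z|=L(z)$. Note that
$|z|=O(R)$. Let $w$ be a geodesic word for $z$. Every cyclic permutation of $w$
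represents a conjugate of $z$, so it is geodesic too.

Apply Lemma \ref{split} to $w$, taking for $\mu$ the product of $\tau$ with the
natural morphism $S^*\to G/\Gamma$. We obtain
\[w=x_0b_1x_1\cdots b_kx_k,\]
where $k$ and the lengths of the words $x_i$ are bounded independently of $R$, each
$\tau(b_i)$ is idempotent, and each $\bar b_i$ lies in $\Gamma$. Put
$t_i=\bar x_0\cdots\bar x_{i-1}$ for $1\leq i\leq k+1$.

Consider the cyclic permutation of $w$ which ends with $b_i$. Its value is the
conjugate of $z$ by the value of $x_0b_1\cdots x_{i-1}b_i$. As $\Gamma$ is normal
and centralizes $Z$, this conjugate is $z_i=t_i^{-1}zt_i$. The type $C_i=C(z_i)$
lies in the image of the idempotent $\tau(b_i)$, so it is fixed by $\tau(b_i)$.
That is,
\begin{equation}\label{loop}
\bar b_i\in M_{C_i}\cap\Gamma.
\end{equation}

After passing to a subsequence, we may assume that $k$, the words $x_i$ and the
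types $C_i$ do not depend on $R$, and that $z_R/\rho(R)$ converges to a unit vector
$\zeta$. Let $H\leq\Gamma$ be the group generated by the sets
$t_i(M_{C_i}\cap\Gamma)t_i^{-1}$, for $1\leq i\leq k$. It does not depend on $R$.

\begin{claim}\label{orthogonal}
The vector $\zeta$ is orthogonal to $\gamma_c(H)$.
\end{claim}
\begin{proof}
Fix $i$, $g\in M_{C_i}\cap\Gamma$ and $y\in Y$, and put $v=t_i[g,y]t_i^{-1}$. Since
$|z_i|=L(z)\geq R$, Lemma \ref{central} gives $L(z_i[g,y]^j)\geq R-a$ for all
$j\in\mathbb{Z}$. Conjugating by $t_i$ and writing $Z$ additively, we obtain
\[\|z_R+jv\|\geq\rho(R-a)\quad\text{for all }j\in\mathbb{Z}.\]
Given $\theta\in\mathbb{R}$, take $j=\lfloor\theta\rho(R)\rfloor$, divide by
$\rho(R)$ and let $R\to\infty$. By \eqref{ratio} we find $\|\zeta+\theta v\|\geq1$.
As $\theta$ is arbitrary, $\zeta$ is orthogonal to $v$.

The group $\gamma_{c-1}(\Gamma)$ is normal in $G$, so $t_iYt_i^{-1}$ generates it.
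The commutator map is a homomorphism in each variable, so the elements $v$ above
generate $[H,\gamma_{c-1}(\Gamma)]$. This group contains $\gamma_c(H)$.
\end{proof}

Now we have
\[z_Rt_{k+1}^{-1}=(t_1\bar b_1t_1^{-1})\cdots(t_k\bar b_kt_k^{-1}).\]
By \eqref{loop} and Lemma \ref{generation}, this is an element of $H$ of length
$O(R)$ with respect to a fixed finite generating set of $H$. Let $R_0$ be the first
term of the sequence. Then $z_Rz_{R_0}^{-1}$ lies in $H\cap Z$, and it also has
length $O(R)$ in $H$.

By Claim \ref{orthogonal}, the inner product with $\zeta$ defines a homomorphism
from $(H\cap Z)/\gamma_c(H)$ to $\mathbb{R}$. Its domain is a subgroup of
$H/\gamma_c(H)$, which has class at most $c-1$. So (D1) gives
\[\langle\zeta,z_R-z_{R_0}\rangle=O(R^{c-1}).\]
On the other hand $\langle\zeta,z_R\rangle/\rho(R)\to1$, and $\rho(R)$ is comparable
to $R^c$. This is a contradiction.
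\end{proof}

For the last step we recall two results. By Gromov's theorem \cite{gromov}, a
finitely generated group of polynomial growth is virtually nilpotent. And every
finitely generated virtually abelian group has a finite symmetric generating set
whose geodesic words form a regular language, see \cite{ns} and \cite{hhr}.

\begin{thm}\label{main}
Let $G$ be a finitely generated group with no free subsemigroup of rank two. Then
$G$ has finitely many cone types with respect to some finite symmetric generating
set if and only if $G$ is virtually abelian.
\end{thm}
\begin{proof}
If there are finitely many cone types, then $G$ has polynomial growth by Theorem
\ref{poly}. So it is virtually nilpotent, and Proposition \ref{nilpotent} applies.
The converse is the second result just recalled.
\end{proof}

\begin{cor}
A group with finitely many cone types is virtually abelian or has exponential
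growth. In particular, if $G$ has intermediate growth, then the language of
geodesic words is not regular for any finite symmetric generating set of $G$.
\end{cor}
\begin{proof}
A finitely generated group containing a free subsemigroup of rank two has
exponential growth, and a virtually abelian one has polynomial growth.
\end{proof}

\end{document}
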